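# A short proof of the stability of causal optimal transport in continuous time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Lim proved that causal and bicausal transport values are stable when the marginals converge in adapted Wasserstein distance along common vanishing time shifts. We give a short, self-contained proof under slightly weaker hypotheses. We regard a coupling as a Markov operator on $L^2(P)$, so that causality becomes an inclusion of closed subspaces. The two bounds in the theorem then come from the products $U_nKV_n^*$ and $U_n^*K_nV_n$. The proof needs no disintegration, gluing lemma, change of topology or optimal coupling. We also reprove their two applications to fractional SDEs. The optimality of the synchronous coupling turns out not to need stability, and its hypothesis in the rough regime can be weakened.

## 1. Introduction

### 1.1 The theorem

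Fix a standard Borel probability space $(\Omega,\mathcal F,P)$ and $T>0$. A *process* $(X,\mathbf F)$ consists of a filtration $\mathbf F=(\mathcal F_t)_{t\in[0,T]}$ and an adapted process $X$. We regard $X$ as an $\mathcal F_T$-measurable random element of a complete separable metric path space. Only this measurability will be used.

A *coupling* is a probability measure $\pi(d\omega,d\omega')$ on $\Omega^2$ with both marginals $P$. It is *causal* for $(\mathbf F,\mathbf G)$ if, for every $t$, the $\sigma$-fields $\mathcal F_T\otimes\{\emptyset,\Omega\}$ and $\{\emptyset,\Omega\}\otimes\mathcal G_t$ are conditionally independent given $\mathcal F_t\otimes\{\emptyset,\Omega\}$. It is *bicausal* if, in addition, its transpose is causal for $(\mathbf G,\mathbf F)$. Write $\Pi_{\rm c}$ and $\Pi_{\rm bc}$ for these classes. For $\bullet\in\{{\rm c},{\rm bc}\}$ put
$$
\mathcal T_\bullet\big((X,\mathbf F),(Y,\mathbf G);c\big)=\inf_{\pi\in\Pi_\bullet(\mathbf F,\mathbf G)}\int c\big(X(\omega),Y(\omega')\big)\,d\pi .
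$$
The adapted Wasserstein distance $\mathcal{AW}$ is $\mathcal T_{\rm bc}$ with the path metric $d$ as cost. A *time shift* is a nondecreasing map $\tau:[0,T]\to[0,T]$ with $\tau(t)\ge t$, and $\mathbf F\circ\tau=(\mathcal F_{\tau(t)})_t$.

**Theorem 1 (Stability).** Let $(X^n,\mathbf F^n),(X,\mathbf F)$ be processes with paths in $\mathcal X$, and let $(Y^n,\mathbf G^n),(Y,\mathbf G)$ be processes with paths in $\mathcal Y$. Let $\tau^n$ be time shifts with $\|\tau^n-\mathrm{Id}\|_\infty\to0$, and fix $\bullet\in\{{\rm c},{\rm bc}\}$. Assume:

- **(i)** $\mathcal{AW}\big((X^n,\mathbf F^n\circ\tau^n),(X,\mathbf F\circ\tau^n)\big)\to0$ and $\mathcal{AW}\big((Y^n,\mathbf G^n\circ\tau^n),(Y,\mathbf G\circ\tau^n)\big)\to0$.
- **(ii)** $\mathbf F$ is right-continuous after completion. If $\bullet={\rm bc}$, so is $\mathbf G$.
- **(iii)** The Borel functions $c_n:\mathcal X\times\mathcal Y\to\mathbb R$ converge uniformly on compact sets to a continuous function $c$.
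- **(iv)** $|c_n(x,y)|\le a_n(x)+b_n(y)$, where $a_n,b_n\ge0$ and the sequences $a_n(X^n)$ and $b_n(Y^n)$ are uniformly integrable.

Then
$$
v_n:=\mathcal T_\bullet\big((X^n,\mathbf F^n\circ\tau^n),(Y^n,\mathbf G^n\circ\tau^n);c_n\big)\ \longrightarrow\ v:=\mathcal T_\bullet\big((X,\mathbf F),(Y,\mathbf G);c\big).
$$

This contains the main theorem of Jiang and Lim [JL26, Theorem 4.2]. They assume in addition that every $c_n$ is continuous and nonnegative, and that $\mathbf G$ is right-continuous after completion in the causal case too.

### 1.2 Previous work and what is new

In discrete time, stability is due to Eckstein and Pammer [EP], who adapt the *shadow* of a coupling from [EN]. Bartl et al. [BBPSZ] study couplings that are bicausal up to a small time delay. For the continuous-time theorem above, the only earlier proof I know is that of [JL26, Sections 3–4].

The main contribution of this note is a simpler proof, given in full in Section 2. Like [EP] and [JL26], it moves competitors between the approximating problem and the limit problem. It does so with bounded operators on a single Hilbert space, and this removes most of the earlier proof.

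| Ingredient of [JL26] | In this note |
|---|---|
| The weak topology on couplings does not depend on the topology of $\Omega$ (Lemma 3.1) | Not needed |
| Change of Polish topology and existence of optimizers (Corollary 3.3) | Not needed |
| Disintegration over $\sigma$-fields that are not standard Borel (Lemma 3.4) | Not needed |
| Gluing on $\Omega^3$ and verification of causality (Lemma 3.5) | A product of operators |
| Wasserstein estimate for shadows (Lemma 3.6) | Jensen's inequality |
| Compactness and Kuratowski convergence of causal coupling sets (Propositions 3.2 and 4.1) | A diagonal subsequence; closed subspaces are weakly closed |
| Three-stage treatment of the costs, with Skorokhod representation | One uniform integrability argument |

The tools are classical. The correspondence between couplings and Markov operators, and weak compactness of the latter, are in Brown [Br]. The description of causality by conditional expectations is standard [BBP, Lemma 2.2]. The product $U_nKV_n^*$ is the shadow in operator form. Operators preserving a chain of subspaces of $L^2[0,T]$ were used for Gaussian adapted transport in [JL25]. Section 2 relies only on textbook facts and uses no result from these papers.

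Section 3 treats the other two theorems of [JL26]. We prove synchronous optimality directly, without stability or the discretization theorem, and we weaken its hypothesis for Hurst parameters below $1/2$. We then deduce the discretization theorem from Theorem 1.

## 2. Proof of the stability theorem

### 2.1 Couplings as operators

Let $L^2=L^2(\Omega,\mathcal F,P)$, a separable real Hilbert space. For a $\sigma$-field $\mathcal A\subset\mathcal F$, let $L^2(\mathcal A)$ be the closed subspace of classes with an $\mathcal A$-measurable representative, and let $E_{\mathcal A}=E[\,\cdot\mid\mathcal A]$.

A *Markov operator* is a linear contraction $K$ of $L^2$ that preserves nonnegativity and satisfies $K1=K^*1=1$. Conditional expectations are Markov operators. So are products, adjoints and weak operator limits of Markov operators. Define
$$
\begin{aligned}
\mathcal K_{\rm c}(\mathbf F,\mathbf G)&=\{K\text{ Markov}:\ K L^2(\mathcal G_t)\subset L^2(\mathcal F_t)\text{ for all }t\},\\
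\mathcal K_{\rm bc}(\mathbf F,\mathbf G)&=\{K\in\mathcal K_{\rm c}(\mathbf F,\mathbf G):\ K^*\in\mathcal K_{\rm c}(\mathbf G,\mathbf F)\}.
\end{aligned}
$$
Directly from these definitions,
$$
\mathcal K_\bullet(\mathbf F,\mathbf G)\,\mathcal K_\bullet(\mathbf G,\mathbf H)\subset\mathcal K_\bullet(\mathbf F,\mathbf H),\qquad
\mathcal K_\bullet(\mathbf F,\mathbf G)\subset\mathcal K_\bullet(\mathbf F\circ\tau,\mathbf G\circ\tau).\tag{1}
$$

**Lemma 2.** (a) The formula
$$
\langle f,Kg\rangle=\int f(\omega)g(\omega')\,d\pi\qquad(f,g\in L^2)\tag{2}
$$
defines a bijection $K\leftrightarrow\pi=\pi_K$ between Markov operators and couplings.

(b) If $K\in\mathcal K_\bullet(\mathbf F,\mathbf G)$, then $\pi_K\in\Pi_\bullet(\mathbf F,\mathbf G)$. Every member of $\Pi_\bullet(\mathbf F,\mathbf G)$ agrees on $\mathcal F_T\otimes\mathcal G_T$ with such a $\pi_K$.

*Proof.* (a) Given $\pi$, take $Kg(\omega)=E_\pi[g(\omega')\mid\omega]$.

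Given $K$, identify $\Omega$ with a Borel subset of $\mathbb R$ and put $e_s=1_{(-\infty,s]}$. The curve $s\mapsto e_s\in L^2$ is nondecreasing and right-continuous, with limits $0$ and $1$. Since $K$ is positive, $(s,t)\mapsto\langle e_s,Ke_t\rangle$ has nonnegative rectangular increments. It is therefore the distribution function of a probability measure $\pi$. Both marginals are $P$, because $K1=K^*1=1$. Identity (2) holds for $f=e_s$ and $g=e_t$, and it extends to $L^2$ by linearity and density. Each of $K$ and $\pi$ determines the other through (2).

(b) For $\sigma$-fields $\mathcal D\subset\mathcal A$, conditional independence of $\mathcal A$ and $\mathcal B$ given $\mathcal D$ is equivalent to $E[g\mid\mathcal A]=E[g\mid\mathcal D]$ for all $g\in L^2(\mathcal B)$. Hence $\pi_K$ is causal if and only if
$$
E_{\mathcal F_T}K\,L^2(\mathcal G_t)\subset L^2(\mathcal F_t)\quad\text{for all }t.
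$$
The transpose of $\pi_K$ is $\pi_{K^*}$. This proves the first claim. It also shows that if $\pi_K\in\Pi_\bullet(\mathbf F,\mathbf G)$, then $K'=E_{\mathcal F_T}KE_{\mathcal G_T}$ lies in $\mathcal K_\bullet(\mathbf F,\mathbf G)$. By (2), $\pi_{K'}=\pi_K$ on $\mathcal F_T\otimes\mathcal G_T$. ∎

Thus $\mathcal T_\bullet$ and $\mathcal{AW}$ are infima over operators. Write $\gamma(K)$ for the law of $(X(\omega),Y(\omega'))$ under $\pi_K$, and $\gamma_n(K)$ for that of $(X^n(\omega),Y^n(\omega'))$.

### 2.2 It suffices to test products

**Lemma 3.** Assume (iii) and (iv). Let $K_n,K$ be Markov operators such that, along some subsequence,
$$
\langle f(X^n),K_n\,g(Y^n)\rangle\to\langle f(X),K\,g(Y)\rangle\quad\text{for all bounded Lipschitz }f,g.
$$
Then $c$ is $\gamma(K)$-integrable, and $\int c_n\,d\gamma_n(K_n)\to\int c\,d\gamma(K)$ along that subsequence.

*Proof.* Put $\gamma_n=\gamma_n(K_n)$ and $\gamma=\gamma(K)$. The hypothesis says that $\int f\otimes g\,d\gamma_n\to\int f\otimes g\,d\gamma$. In particular the marginals converge weakly, so $(\gamma_n)$ is tight. The functions $f\otimes g$ determine a measure, since they approximate indicators of closed rectangles. Hence $\gamma_n\to\gamma$ weakly.

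Tightness and (iii) give $\gamma_n(|c_n-c|>\varepsilon)\to0$ for every $\varepsilon>0$. As $c$ is continuous, the law of $c_n$ under $\gamma_n$ converges weakly to the law of $c$ under $\gamma$. These laws are uniformly integrable by (iv), because
$$
|c_n|1_{\{|c_n|\ge2R\}}\le2a_n1_{\{a_n\ge R\}}+2b_n1_{\{b_n\ge R\}}.
$$
So the limit law is integrable and the means converge. ∎

### 2.3 Proof of Theorem 1

By (i) and Lemma 2, choose
$$
U_n\in\mathcal K_{\rm bc}(\mathbf F^n\circ\tau^n,\mathbf F\circ\tau^n),\qquad V_n\in\mathcal K_{\rm bc}(\mathbf G^n\circ\tau^n,\mathbf G\circ\tau^n)
$$
such that $\int d(X^n(\omega),X(\omega'))\,d\pi_{U_n}\to0$ and $\int d(Y^n(\omega),Y(\omega'))\,d\pi_{V_n}\to0$.

For bounded Lipschitz $f,g$, abbreviate $f_n=f(X^n)$, $f_\infty=f(X)$, $g_n=g(Y^n)$ and $g_\infty=g(Y)$. The operators $U_n$ and $U_n^*$ are conditional expectations under $\pi_{U_n}$. By Jensen's inequality, both $\|U_nf_\infty-f_n\|_2^2$ and $\|U_n^*f_n-f_\infty\|_2^2$ are at most
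$$
\int|f_n(\omega)-f_\infty(\omega')|^2\,d\pi_{U_n}\le2\|f\|_\infty\operatorname{Lip}(f)\int d\big(X^n(\omega),X(\omega')\big)\,d\pi_{U_n}.
$$
The same applies to $V_n$. Hence, in $L^2$,
$$
U_nf_\infty-f_n\to0,\qquad U_n^*f_n\to f_\infty,\qquad V_ng_\infty-g_n\to0,\qquad V_n^*g_n\to g_\infty.\tag{3}
$$

**Upper bound.** Let $K\in\mathcal K_\bullet(\mathbf F,\mathbf G)$. By (1), $K_n=U_nKV_n^*$ is admissible for $v_n$. By (3),
$$
\langle f_n,K_ng_n\rangle=\langle U_n^*f_n,KV_n^*g_n\rangle\to\langle f_\infty,Kg_\infty\rangle .
$$
Lemma 3 gives $\limsup v_n\le\int c\,d\gamma(K)$. Taking the infimum over $K$ yields $\limsup v_n\le v$.

**Lower bound.** Choose $K_n$ admissible for $v_n$ with $\int c_n\,d\gamma_n(K_n)\le v_n+1/n$. By (1),
$$
L_n=U_n^*K_nV_n\in\mathcal K_\bullet(\mathbf F\circ\tau^n,\mathbf G\circ\tau^n).
$$
Pass to a subsequence along which $v_n$ tends to its lower limit. By a diagonal argument we may also assume that every matrix entry of $L_n$, in a fixed orthonormal basis, converges. The $L_n$ are contractions, so they converge in the weak operator topology to a Markov operator $K$.

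We claim that $K\in\mathcal K_\bullet(\mathbf F,\mathbf G)$. Let $t<s\le T$ and $u\in L^2(\mathcal G_t)$. Then $u\in L^2(\mathcal G_{\tau^n(t)})$, so for large $n$,
$$
L_nu\in L^2(\mathcal F_{\tau^n(t)})\subset L^2(\mathcal F_s).
$$
Closed subspaces are weakly closed. Therefore $Ku\in\bigcap_{s>t}L^2(\mathcal F_s)$, which equals $L^2(\mathcal F_t)$ by (ii). For $t=T$, use $s=T$. In the bicausal case, apply the same argument to $L_n^*\to K^*$. This proves the claim.

Finally, (3) and $\|K_n\|\le1$ give
$$
\langle f_n,K_ng_n\rangle=\langle U_nf_\infty,K_nV_ng_\infty\rangle+o(1)=\langle f_\infty,L_ng_\infty\rangle+o(1)\to\langle f_\infty,Kg_\infty\rangle .
$$
By Lemma 3, $\liminf v_n=\int c\,d\gamma(K)\ge v$. ∎

**Remark.** Neither requirement in (ii) can be dropped. Let $\varepsilon$ be a fair sign, $X_t=Y_t=t\varepsilon$ and $c=|x_T-y_T|$. Let $\mathcal F_0$ be trivial, and let all other $\mathcal F_t$ and all $\mathcal G_t$ equal $\sigma(\varepsilon)$. Take constant sequences and $\tau^n(t)=(t+1/n)\wedge T$. Then $v_n=0$. Without the shift, causality at time $0$ makes the two signs independent, so $v=T$. In the bicausal case one may exchange the roles of $\mathbf F$ and $\mathbf G$.

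## 3. The applications to fractional SDEs

All processes now carry their natural filtrations, written $\mathbf F^X$. Let $\mathcal C=C([0,T];\mathbb R)$, with supremum norm $\|\cdot\|$ and pointwise order $\preceq$. Let $\mathcal C_0$ be the subspace of paths starting at $0$.

As in [JL26], the coefficients satisfy $b,\bar b\in C^1_b([0,T]\times\mathbb R)$, $\sigma,\bar\sigma\in C_b^2([0,T]\times\mathbb R)$ and $\sigma,\bar\sigma>0$. The cost $c:\mathcal C^2\to\mathbb R$ is continuous, with
$$
|c(x,y)|\le C(1+\|x\|^\alpha+\|y\|^\alpha)\quad\text{for some }\alpha>0.\tag{4}
$$

### 3.1 The solution map

Let $\varphi(t,y,z)$ solve $\partial_z\varphi=\sigma(t,\varphi)$ with $\varphi(t,y,0)=y$. For $z\in\mathcal C_0$, the Doss–Sussmann solution [Do, Su] of $dx=b\,dt+\sigma\circ dz$, started at $x_0$, is
$$
S(z)_t=\varphi(t,y_t,z_t),\qquad\text{where}\quad\dot y_t=\frac{b(t,\varphi)-\partial_t\varphi}{\partial_y\varphi}(t,y_t,z_t),\quad y_0=x_0.
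$$
For piecewise linear $z$ this is the ordinary ODE solution. Define $\bar S$ in the same way from $\bar b,\bar\sigma$ and a second initial value. Put
$$
\kappa=\frac{\sigma\,\partial_xb-b\,\partial_x\sigma-\partial_t\sigma}{\sigma},
$$
and define $\bar\kappa$ likewise. The commutator condition of [JL26] is $\kappa\ge0$.

**Lemma 4.** (a) $S$ is continuous, and $\|S(z)\|\le Ce^{C\|z\|}$.

(b) For every $\mathcal C_0$-valued process $Z$, we have $\mathbf F^{S(Z)}=\mathbf F^Z$.

(c) Let $z,h\in\mathcal C_0$. Then $S(z+h)\succeq S(z)$ if $h$ is nondecreasing, or if $h\ge0$ and $\kappa\ge0$.

*Proof.* The flow satisfies
$$
|\varphi-y|\le C|z|,\qquad\partial_y\varphi=\exp\int_0^z\partial_x\sigma(t,\varphi)\,dz',\qquad\frac{\partial_t\varphi}{\partial_y\varphi}=\int_0^z\frac{(\partial_t\sigma)(t,\varphi)}{\partial_y\varphi}\,dz'.
$$
So $|\dot y_t|\le Ce^{C|z_t|}$, which gives the growth bound.

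We use the Lamperti transform, as in [JL25]. Put $\Lambda(t,x)=\int_0^xdu/\sigma(t,u)$ and $\mu=\partial_t\Lambda+b/\sigma$. Then $\Lambda(t,\varphi(t,y,z))=\Lambda(t,y)+z$. Differentiating this identity in $t$ and $y$ shows that $\frac d{dt}\Lambda(t,y_t)=\mu(t,x_t)$ for $x=S(z)$. Thus
$$
\Lambda(t,x_t)=\Lambda(0,x_0)+\int_0^t\mu(s,x_s)\,ds+z_t.\tag{5}
$$

Let $x'=S(z+h)$ and $D_t=\Lambda(t,x'_t)-\Lambda(t,x_t)$. Then $D_t$ has the sign of $x'_t-x_t$, and $|x_t'-x_t|\le\|\sigma\|_\infty|D_t|$. Since $\partial_x\mu/\partial_x\Lambda=\kappa$, Cauchy's mean value theorem gives $\mu(t,x'_t)-\mu(t,x_t)=q_tD_t$, where $q_t$ is a value of $\kappa(t,\cdot)$ at a point between $x_t$ and $x'_t$. The function $q$ is continuous. By (5), $D_t=h_t+\int_0^tq_sD_s\,ds$. Solving this linear equation gives
$$
D_t=h_t+\int_0^te^{\int_s^tq}\,q_sh_s\,ds=\int_0^te^{\int_s^tq}\,dh_s,\tag{6}
$$
where the last integral is a Riemann–Stieltjes integral.

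The two expressions prove (c). By the growth bound, $q$ is uniformly bounded when $z$ and $h$ range over a bounded set. So (6) also shows that $S$ is locally Lipschitz, which completes (a). Applied on $[0,t]$, this makes $x|_{[0,t]}$ a continuous function of $z|_{[0,t]}$. The converse follows from (5), and this proves (b). ∎

### 3.2 Optimality of the synchronous coupling

Let $B$ be a Brownian motion, $H\in(0,1)$ and $\eta=\frac12-H$. The Molchan–Golosov kernel $k_H(t,s)$ is zero for $t\le s$. For $0<s<t$ it equals $1$ if $H=\frac12$, and otherwise
$$
k_H(t,s)=c_H\begin{cases}
s^\eta\displaystyle\int_s^tu^{-\eta}(u-s)^{-\eta-1}\,du,&H>\frac12,\\[2mm]
(s/t)^\eta(t-s)^{-\eta}+\eta s^\eta\displaystyle\int_s^tu^{-\eta-1}(u-s)^{-\eta}\,du,&H<\frac12,
\end{cases}\tag{7}
$$
with $c_H>0$. So $k_H(t,s)>0$ for $0<s<t$, and $k_H$ is nondecreasing in $t$ when $H\ge\frac12$. We use three standard facts, all of which are also used in [JL26].

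- The continuous version of $Z_t=\int_0^tk_H(t,s)\,dB_s$ is a fractional Brownian motion with the same completed filtration as $B$ [Nu, §5.1.3].
- $Ee^{C\|Z\|}<\infty$ for every $C$ (Fernique's theorem).
- If $\sigma$-fields $\mathcal A_n$ increase to $\mathcal F_T^B$, then $E[Z\mid\mathcal A_n]\to Z$ in $\mathcal C$ almost surely [HNVW, §3.3].

Define $\bar Z$ from the same $B$ with a parameter $\bar H\in(0,1)$. A cost is *submodular* if $c(x,y)+c(x',y')\le c(x,y')+c(x',y)$ whenever $x\preceq x'$ and $y\preceq y'$.

**Theorem 5** ([JL26, Theorem 6.2]). Let $X=S(Z)$ and $Y=\bar S(\bar Z)$, and let $c$ be submodular. Assume that $H\ge\frac12$ or $\kappa\ge0$, and that $\bar H\ge\frac12$ or $\bar\kappa\ge0$. Then the synchronous coupling $(\mathrm{Id},\mathrm{Id})_\#P$ attains $\mathcal T_{\rm bc}(X,Y;c)$.

The use of time discretization for such results goes back to [BKR], and the backward induction below is that of [JL26, Lemma 6.3]. We keep the competing coupling fixed throughout, so the passage to the limit needs only bounded convergence.

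We need the classical rearrangement inequality [CSS]: if $\psi:\mathbb R^2\to\mathbb R$ is bounded, continuous and submodular, and $\zeta,\zeta'$ have the same law, then
$$
E\psi(\zeta,\zeta')\ge E\psi(\zeta,\zeta).\tag{8}
$$
To prove it, suppose first that the variables take values in a finite set $u_0<\dots<u_m$. On this grid,
$$
\psi(u,u')=\psi(u,u_0)+\psi(u_0,u')-\psi(u_0,u_0)+\sum_{i,j\ge1}\Delta_{ij}1_{\{u\ge u_i,\ u'\ge u_j\}},
$$
where the mixed differences $\Delta_{ij}$ are nonpositive. Since $P(\zeta\ge u_i,\zeta'\ge u_j)\le P(\zeta\ge u_i\vee u_j)$, (8) follows. In general, round both variables to the same finite grids and pass to the limit.

*Proof of Theorem 5.* By Lemma 4(b), $X$, $Y$ and $B$ have the same completed filtration. So the identity operator, which represents the synchronous coupling, lies in $\mathcal K_{\rm bc}(\mathbf F^X,\mathbf F^Y)=\mathcal K_{\rm bc}(\mathbf F^B,\mathbf F^B)$. Fix any $K$ in this set, put $\pi=\pi_K$, and let a prime denote evaluation at $\omega'$. By Lemma 2 it suffices to show that
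$$
E_\pi c(X,Y')\ge E\,c(X,Y).\tag{9}
$$

We may assume that $c$ is bounded. Indeed, clipping both paths pointwise to $[-R,R]$ preserves their order, so it turns $c$ into a bounded continuous submodular cost. Dominated convergence as $R\to\infty$ is justified by (4), Lemma 4(a) and Fernique's theorem.

*Monotone approximation.* Let $N=2^n$, $t_j=jT/N$ and $\xi_j=B_{t_j}-B_{t_{j-1}}$. Gaussian conditioning on $\xi=(\xi_1,\dots,\xi_N)$ gives
$$
E[Z\mid\xi]=\sum_{j=1}^N\xi_jh_j,\qquad h_j(t)=\frac NT\,E[Z_t\xi_j]=\frac NT\int_{t_{j-1}}^{t_j}k_H(t,s)\,ds.\tag{10}
$$
Each $h_j\in\mathcal C_0$ is nonnegative, and it is nondecreasing if $H\ge\frac12$. By Lemma 4, the map $\Gamma_n(u)=S(\sum_ju_jh_j)$ from $\mathbb R^N$ to $\mathcal C$ is continuous and order-preserving, and $\Gamma_n(\xi)\to X$ almost surely. Define $\bar\Gamma_n$ likewise. Then $\Phi(u,u')=c(\Gamma_n(u),\bar\Gamma_n(u'))$ is bounded, continuous and submodular.

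*Synchronizing one increment at a time.* Under $\pi$, the variable $\xi_j$ is independent of $(\xi_{<j},\xi'_{<j})$. Indeed, $K$ maps bounded functions of $\xi_{<j}$ into $L^2(\mathcal F^B_{t_{j-1}})$. So for bounded Borel $f,g,w$,
$$
E_\pi\big[f(\xi_j)g(\xi_{<j})w(\xi'_{<j})\big]=E\big[f(\xi_j)\,g(\xi_{<j})\,K(w(\xi_{<j}))\big]=E[f(\xi_j)]\;E_\pi\big[g(\xi_{<j})w(\xi'_{<j})\big].
$$
The same holds for $\xi'_j$, using $K^*$. Thus $\xi_j$ and $\xi'_j$ both have conditional law $\mathcal N(0,T/N)$ given $(\xi_{<j},\xi'_{<j})$.

For $u,u'\in\mathbb R^j$ put $\Phi_j(u,u')=E\,\Phi\big((u,\xi_{>j}),(u',\xi_{>j})\big)$. This function is bounded, continuous and submodular in $(u_j,u_j')$. Applying (8) conditionally on $(\xi_{<j},\xi'_{<j})$ gives
$$
E_\pi\Phi_j(\xi_{\le j},\xi'_{\le j})\ge E_\pi\Phi_{j-1}(\xi_{<j},\xi'_{<j}).
$$
Chaining these inequalities for $j=N,\dots,1$ yields
$$
E_\pi\,c\big(\Gamma_n(\xi),\bar\Gamma_n(\xi')\big)\ge E\,c\big(\Gamma_n(\xi),\bar\Gamma_n(\xi)\big).
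$$
Both marginals of $\pi$ are $P$, so bounded convergence gives (9). ∎

The same argument allows the commutator to be somewhat negative.

**Proposition 6.** Theorem 5 remains true if $\kappa\ge0$ is replaced by $\kappa\ge-(H+\frac12)/T$, and likewise for $\bar\kappa$ and $\bar H$.

*Proof.* Let $H<\frac12$ and $\lambda=(H+\frac12)/T$. The hypothesis on $\kappa$ was used only to obtain $S(z+h)\succeq S(z)$ for nonnegative multiples $h$ of the $h_j$.

By (7), $(t-s)\partial_tk_H=-\eta c_H(s/t)^\eta(t-s)^{-\eta}\ge-\eta k_H$. Hence $\partial_t[(t-s)k_H]\ge(H+\frac12)k_H$. Integrating from $s$ to $t$ gives $k_H(t,s)\ge\lambda\int_s^tk_H(r,s)\,dr$. By (10), the function $\tilde h=h-\lambda\int_0^\cdot h$ therefore satisfies $0\le\tilde h\le h$.

Take $D$ and $q\ge-\lambda$ as in Lemma 4. The function $W=D-\tilde h$ is $C^1$, vanishes at $0$, and satisfies
$$
\dot W=qW+q\tilde h+\lambda h\ge qW+(q+\lambda)\tilde h\ge qW.
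$$
So $W\ge0$, and hence $D\ge0$. ∎

For example, this covers $dX=-\theta\tanh(X)\,dt+dZ$ with $H<\frac12$ and $0<\theta T\le H+\frac12$. That equation violates the condition of [JL26].

### 3.3 Discretization

Let $I_n:\mathcal C\to\mathcal C$ be linear interpolation on the grid $t_j=jT2^{-n}$. Let $\delta_n(t)$ be the smallest grid point that is at least $t$. Put $c_n(x,y)=c(I_nx,I_ny)$, and write $\hat c_n$ for the same cost as a function of the grid values.

**Corollary 7** ([JL26, Theorem 5.1]). Let $Z$ be any $\mathcal C_0$-valued process whose filtration is right-continuous after completion. Let $Z^n=I_nZ^n$ be $\mathcal C_0$-valued processes, and put $X=S(Z)$ and $X^n=S(Z^n)$. Assume that:

1. the synchronous coupling is bicausal for $(\mathbf F^{X^n}\circ\delta_n,\mathbf F^X\circ\delta_n)$;
2. $E[\|X^n-X\|\wedge1]\to0$;
3. $\sup_nE\|X^n\|^\beta<\infty$ for some $\beta>\alpha$.

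Assume the same for $Y=\bar S(\bar Z)$ and $Y^n=\bar S(\bar Z^n)$. Let $\hat X^n,\hat Y^n$ be the discrete-time processes obtained by restriction to the grid. Then $\mathcal T_\bullet(\hat X^n,\hat Y^n;\hat c_n)\to\mathcal T_\bullet(X,Y;c)$ for $\bullet\in\{{\rm c},{\rm bc}\}$.

*Proof.* As in [JL26], apply Theorem 1 with $\tau^n=\delta_n$ and $d(x,y)=\|x-y\|\wedge1$. Assumptions 1 and 2 give (i), and Lemma 4(b) gives (ii). Condition (iii) holds because $x_n\to x$ implies $I_nx_n\to x$. Condition (iv) follows from $\|I_nx\|\le\|x\|$, (4) and assumption 3.

It remains to identify $v_n$ with the discrete value. The range of $\delta_n$ is the grid, so it suffices to show that $\mathcal F^{X^n}_{t_j}=\sigma(X^n_{t_1},\dots,X^n_{t_j})$. By Lemma 4(b), the left side is $\sigma(Z^n_{t_1},\dots,Z^n_{t_j})$. If the grid values of two polygonal drivers first differ at $t_i$, then their difference is monotone on $[0,t_i]$. By (6), the solutions also differ at $t_i$. So the map from the first $j$ grid values of the driver to those of the solution is a continuous injection of $\mathbb R^j$. Its inverse is Borel, and the two $\sigma$-fields agree. ∎

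For the Brownian and fractional drivers of Section 3.2, the Wong–Zakai scheme of [JL26] is $Z^n=I_nE[Z\mid\xi]$. It satisfies the three assumptions.

1. The matrix $(h_j(t_i))$ is triangular with positive diagonal, so $\mathcal F_{t_j}^{X^n}=\sigma(\xi_{\le j})\subset\mathcal F^B_{t_j}$. Independence of increments gives $E[g\mid\xi]=E[g\mid\xi_{\le j}]$ for $g\in L^2(\mathcal F^B_{t_j})$. These two facts give causality in the two directions.
2. We have $Z^n\to Z$ almost surely, and $S$ is continuous.
3. Jensen's inequality gives $Ee^{C\|Z^n\|}\le Ee^{C\|Z\|}<\infty$, and Lemma 4(a) applies.
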